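\documentclass{amsart}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\FF}{\mathbb F_5}
\newcommand{\HH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Finitely presented Liouville groups with almost linear drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how close to linear the drift of a Liouville random walk on a finitely presented group can be. For every computable, non-decreasing and unbounded function $\varphi$, we construct a finitely presented elementary amenable group on which every symmetric, finitely supported, non-degenerate random walk is Liouville and has drift and entropy eventually at least $n/\varphi(n)$. Conversely, the drift of a Liouville simple random walk on a finitely presented group always has a computable sublinear upper bound. We also show that the Liouville property is undecidable among finitely presented elementary amenable groups.
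\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $G$ be a finitely generated group with word length $|\cdot|$. Call a probability measure $\mu$ on $G$ \emph{admissible} if it is symmetric and its support is a finite generating set. Write $w_n$ for the position of the $\mu$--random walk at time $n$. Its \emph{drift} and \emph{entropy} are
\[
L_\mu(n)=\mathbb E|w_n|,\qquad H_\mu(n)=-\sum_{g\in G}\mu^{*n}(g)\log\mu^{*n}(g).
\]
The measure is \emph{Liouville} if all bounded solutions of $f(g)=\sum_hf(gh)\mu(h)$ are constant. By Derriennic \cite{Der} and Kaimanovich--Vershik \cite{KV}, this is equivalent to $H_\mu(n)=o(n)$, and by Varopoulos \cite{Var} it is equivalent to $L_\mu(n)=o(n)$. Since balls grow at most exponentially, we always have
\begin{equation}\label{eq:HL}
H_\mu(n)\le CL_\mu(n)+C .
\end{equation}

Which sublinear functions arise in this way? Erschler \cite{E03} computed the drift of iterated wreath products, finding functions such as $n^{1-2^{-k}}$ and $n/\log\log n$. She later built groups of intermediate growth whose drift comes arbitrarily close to linear along a subsequence \cite{E06}. Amir and Vir\'ag \cite{AV} realized all regular functions between $n^{3/4}$ and $n^\gamma$, $\gamma<1$, and Brieussel and Zheng \cite{BZ} realized all regular functions between $\sqrt n$ and $n$.

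The last three constructions depend on infinite sequences of parameters and do not supply finite presentations. Amir and Vir\'ag \cite[Section 7]{AV} raised the problem of finding what remains possible for finitely presented groups. Higman's embedding theorem does not help here, because its free constructions destroy amenability, and with it the Liouville property.

We solve this problem at the linear end of the range. There could have been a gap there, that is, a single sublinear function eventually dominating the drift of every finitely presented Liouville group, say $n$ divided by the inverse Ackermann function. We show that no computable function does this, and that computability is the only restriction. A \emph{rate} is a computable, non-decreasing, unbounded function $\varphi\colon\NN\to\{1,2,\dots\}$.

\begin{thm}[= Theorem~\ref{thm:A}]\label{intro:A}
For every rate $\varphi$ there is a finitely presented elementary amenable group on which every admissible measure $\mu$ is Liouville and satisfies
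\[
L_\mu(n)\ge \frac n{\varphi(n)},\qquad H_\mu(n)\ge \frac n{\varphi(n)}\qquad\text{for all large }n.
\]
Conversely, if a simple random walk on a finitely presented group is Liouville, then there is a rate $\varphi$ such that its drift and entropy are at most $n/\varphi(n)$ for all large $n$.
\end{thm}

Our proof starts from an infinitely presented solvable group $\Gamma$, in the spirit of the diagonal products of \cite{BZ}, and embeds it in a finitely presented group $G$. The group $G$ contains a copy of $\Gamma$ at each point of a set $X$ glued from finitely many quadrants. The relations of $\Gamma$ are generated by a counter machine and are carried across the quadrants by Pascal's triangle. Several ingredients are classical. Baumslag \cite{Bau} used Pascal's triangle to derive infinitely many commutation relations from one. Kharlampovich \cite{Kh} simulated Minsky machines in finitely presented solvable groups. Cornulier \cite{Cor} showed that actions with few orbits on pairs, such as those of Houghton groups, give finitely presented wreath products. The new point is to combine them while keeping $X$ two-dimensional. This keeps the relevant conjugacy classes of $G$ recurrent, which gives the Liouville property.

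For linear groups, Erschler and Frisch \cite{EF} relate the Liouville property to the dimensions of certain metabelian blocks. The same construction shows that no checkable criterion exists for finitely presented elementary amenable groups.

\begin{thm}[= Theorem~\ref{thm:B}]\label{intro:B}
There is an algorithm which, given a program enumerating a set $W\subseteq\NN$, outputs a finite presentation of an elementary amenable group with the following property. If $W$ is infinite, every admissible measure is Liouville. If $W$ is finite, no admissible measure is Liouville.
\end{thm}

Thus neither the Liouville property nor its failure is semi-decidable in this class of groups.

We do not compute the drift of our groups up to constants. They all have speed exponent $1$, so they say nothing about which exponents below $1$ occur for finitely presented groups, which is the form in which the problem is discussed in \cite{AV}.

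\subsection*{Structure of the paper:} Section~\ref{sec:rec} recalls a criterion for the Liouville property. In Section~\ref{sec:sys} we introduce systems and schemes, and use them to present the groups $\Gamma$. Section~\ref{sec:fp} is devoted to the embedding into a finitely presented group. In the last section we study random walks on this group and prove Theorems~\ref{intro:A} and~\ref{intro:B}.

\section{Recurrent Conjugacy Classes}\label{sec:rec}

\subsection*{Notation} We write $\NN=\{0,1,\dots\}$, $[x,y]=xyx^{-1}y^{-1}$ and $p\cdot x=pxp^{-1}$. The letters $c,C$ in estimates denote positive constants.

\begin{definition}[\bf Recurrence]
A $G$--set is \emph{recurrent} if the Markov chain $w_n^{-1}x$ is recurrent for every starting point $x$.
\end{definition}

We use the following standard facts about reversible chains \cite[Chapter 2]{LP}. Recurrence does not depend on the admissible measure. It holds if there are finitely supported functions that tend to $1$ pointwise and whose Dirichlet energies tend to $0$. It passes to equivariant quotients, and to equivariant extensions with fibres of bounded size. Finally, an orbit is recurrent if it has \emph{quadratic growth}, meaning that the elements of length at most $R$ send a given point to $O(R^2)$ points.

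The next lemma goes back to Lyons and Sullivan \cite{LS}; see \cite{EF,Gou} for related statements.

\begin{lemma}\label{lem:classes}
Let $1=G_0\le\dots\le G_k=G$ be normal subgroups of $G$. Suppose that each $G_{i+1}/G_i$ is generated by elements whose conjugacy classes in $G/G_i$ are recurrent. Then every admissible measure on $G$ is Liouville.
\end{lemma}
\begin{proof}
Let $f$ be bounded and harmonic, and let $g$ have a recurrent class. Choose $j$ with $\mu^{*j}(g)>0$. Since $f(w_n)$ is a bounded martingale,
\[
\mu^{*j}(g)\sum_n\mathbb E|f(w_ng)-f(w_n)|^2\le\sum_n\mathbb E|f(w_{n+j})-f(w_n)|^2<\infty .
\]
So $f(w_ng)-f(w_n)\to0$ almost surely. By recurrence, $gw_n=w_ng$ infinitely often. Hence the martingales $f(gw_n)$ and $f(w_n)$ have the same limit, and $f(g)=f(1)$. Applying this to the left translates of $f$ gives $f(xg)=f(x)$ for all $x$. Therefore $f$ descends to $G/G_1$, and we conclude by induction.
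\end{proof}

\section{Systems and Schemes}\label{sec:sys}
We first describe the infinite presentations that our embedding can handle.

\begin{definition}[\bf System]
A \emph{system} in a group $\Gamma$ consists of finitely many sequences $(e_q(n))_{n\in\NN}$ in $\Gamma$ and an element $\omega\in\Gamma$ of order $4$. We require that the terms generate an elementary abelian $5$--group $\cA$, and that $\omega\cdot x=x^2$ for all $x\in\cA$.
\end{definition}

\begin{definition}[\bf Scheme]
A \emph{scheme} for a system consists of
\begin{enumerate}
\item a finite subgroup $\Phi\le\Gamma$ that contains $\omega$ in its centre,
\item a finite $\FF[\Phi]$--module $V$, spanned by $v_1,\dots,v_d$ with $d\ge1$, on which $\omega$ acts as $2$,
\item subsequences $\psi_\iota(n)=e_{q_\iota}(a_\iota n+b_\iota)$, where $1\le\iota\le d$, $a_\iota\ge1$ and $b_\iota\ge0$.
\end{enumerate}
We require that, for every $n$, the map $v_\iota\mapsto\psi_\iota(n)$ extends to a $\Phi$--equivariant homomorphism $V\to\cA$.
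\end{definition}

With $\Phi=\gen\omega$, a scheme expresses any linear relation between subsequences. With $\Phi=\gen{g,\omega}$, it can express that an element $g$ of finite order, commuting with $\omega$, permutes some subsequences.

\begin{definition}[\bf Presentation by systems]
We say that $\Gamma$ is \emph{presented by systems} if it has finitely many systems and schemes, with at least one scheme for each system, and the following presentation. The generators are the terms $e_q(n)$ and the elements of the groups $\Phi$. The relations are those in the two definitions above, together with finitely many \emph{extra relations}, which include the multiplication tables of the groups $\Phi$.
\end{definition}

\subsection{The groups $\Gamma(\cS)$}
Let $D_\infty=\gen{\alpha,\beta}$ act on $\mathbb R$, and on $\ZZ$, by $\alpha(\xi)=-\xi$ and $\beta(\xi)=1-\xi$. Let $A$ be the elementary abelian $5$--group with basis $(\lambda_j)_{j\in\ZZ}$. Put
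\[
K=A\rtimes\big(D_\infty\times\gen{\omega_1}\big),
\]
where $D_\infty$ permutes the basis, and $\omega_1$ has order $4$ and squares the elements of $A$. For $S\subseteq\ZZ$, let $A^S=\gen{\lambda_j:j\notin S}$ and $Y_S=K/A^S$.

Given a partition $\cS$ of $\ZZ$, let $M$ be the $\FF[K]$--submodule of $\prod_{S\in\cS}\FF[Y_S]$ generated by the vector $u$ whose $S$--coordinate is the trivial coset, for every $S$. We define
\[
\Gamma(\cS)=M\rtimes\big(K\times\gen{\omega_2}\big),
\]
where $\omega_2$ has order $4$ and acts on $M$ as $2$. This group is solvable. We call $\cS$ \emph{primitive recursive} if the associated equivalence relation is.

\begin{proposition}\label{prop:present}
If $\cS$ is primitive recursive, then $\Gamma(\cS)$ is presented by two systems, whose terms lie in $A$ and in $M$. Each group $\Phi$ is generated by the element $\omega$ of its system and at most one of $\alpha,\beta,\lambda_0,\omega_1$. The data can be computed from a primitive recursive definition of $\cS$.
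\end{proposition}
\begin{proof}
The first system is $e_+(n)=\lambda_n$, $e_-(n)=\lambda_{-n}$, with $\omega=\omega_1$. One scheme says that $\alpha$ exchanges $e_+(n)$ and $e_-(n)$. Another says that $\beta$ exchanges $e_-(n)$ and $e_+(n+1)$. Together with $e_+(0)=e_-(0)=\lambda_0$, these relations present $K$.

We turn to $M$. Let $g_1,\dots,g_4$ be $\alpha,\beta,\lambda_0,\omega_1$. These have finite order and generate $K$. Define $\xi_c\in\FF[K]$ by
\[
\xi_0=1,\qquad \xi_{5c+i}=g_i\xi_c\quad(1\le i\le4),\qquad \xi_{5c+5}=\xi_c+1 .
\]
By Horner's rule, every element of $\FF[K]$ is some $\xi_c$. Put $u_c=\xi_cu$.

The relation $u_c=u_{c'}$ is primitive recursive. Indeed, $hA^S=h'A^S$ if and only if $h^{-1}h'$ lies in $A$ and involves no $\lambda_j$ with $j\in S$. As $h,h'$ run over the support of $\xi_c-\xi_{c'}$, only finitely many sites $j$ are involved. It suffices to test the classes of these sites and the class of $0$, because the condition for a class avoiding all these sites follows from the condition for any other class. Hence
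\[
f_*(c)=\min\{c':u_{c'}=u_c\}
\]
is primitive recursive. So are $f_0(c)=0$, $f_+(c)=5c+5$, and the iterates $f_{i,j}$ of $c\mapsto5c+i$, where $1\le i\le4$ and $0\le j<\operatorname{ord}g_i$.

Primitive recursive functions are computed by loop programs \cite{MR}. Compile such programs into one counter machine, giving each loop a private counter which its body does not touch. The machine has states $q$, registers $1,\dots,k$, and one halting state $\mathsf h$. Every other state either increments a register, or decrements a register if it is positive and branches on whether it was. For each function $f$ above there is a state $q_f$ from which the machine replaces the content $c$ of register $1$ by $f(c)$ and halts, whatever the other registers contain. By induction on the nesting of loops, the machine halts from \emph{every} configuration.

Following Minsky \cite{Min}, let $p_1=2,p_2,\dots,p_k$ be the first $k$ primes and let $P_k$ be their product. Write $n\ge1$ as $n=m\prod p_i^{c_i}$ with $m$ prime to $P_k$. If $m=1$, put $e_q(n)=u_{c}$, where $c$ is the final content of register $1$ when the machine starts in state $q$ with registers $(c_i)$. If $m>1$ or $n=0$, put $e_q(n)=1$. With $\omega=\omega_2$ this is the second system. It satisfies the following schemes:
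\begin{itemize}
\item $e_q(n)=e_{q'}(p_in)$, if $q$ increments register $i$ and passes to $q'$;
\item $e_q(p_in)=e_{q'}(n)$ and $e_q(p_in+b)=e_{q''}(p_in+b)$ for $0<b<p_i$, if $q$ decrements register $i$ and passes to $q'$, or passes to $q''$ when the register is zero;
\item $e_{\mathsf h}(p_in)=e_{\mathsf h}(n)$ for $i\ge2$;
\item $e_{\mathsf h}(P_kn+b)=1$ for $1<b\le P_k+1$ prime to $P_k$;
\item $g_i\cdot e_{q_{f_{i,j}}}(n)=e_{q_{f_{i,j+1}}}(n)$, with $j$ read modulo $\operatorname{ord}g_i$;
\item $e_{q_{f_+}}(n)=e_{\mathsf h}(n)\,e_{q_{f_0}}(n)$ and $e_{q_{f_*}}(n)=e_{\mathsf h}(n)$.
\end{itemize}
As extra relations we add $e_q(0)=1$, and we identify the copies of an element that lies in several groups $\Phi$.

Consider the group with this presentation. Since the machine always halts, the first three items show that every $e_q(n)$ with $n\geq 1$ equals some $z(c,m)=e_{\mathsf h}(2^cm)$ with $m$ prime to $P_k$. The last two items show that these elements generate a normal subgroup. They also show that, in module notation, $z(c,m)=\xi_c\,z(0,m)$ and $z(f_*(c),m)=z(c,m)$. The fourth item kills $z(0,m)$ for $m>1$. So the normal subgroup is the cyclic module generated by $z(0,1)$, and it is a quotient of $M$. The quotient by this subgroup is $K\times\gen{\omega_2}$. Hence the natural map onto $\Gamma(\cS)$ is an isomorphism.
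\end{proof}

\section{A Two-dimensional Embedding}\label{sec:fp}
Throughout this section $\Gamma$ is presented by systems.

\subsection{Houghton groups}
Let $T$ be a disjoint union of $r\ge4$ \emph{rays}, each a copy of $\NN$. We write $(\rho,i)$ for the points of a ray $\rho$, and $\rho_{\ge n}$ for its \emph{tails}. The Houghton group $\HH$ consists of the permutations $h$ of $T$ that act on some tail of each ray $\rho$ as a translation, by an integer $\chi_\rho(h)$. It is $2$--transitive, and its quotient by the group of finitary permutations is abelian.

Houghton groups on at least three rays are finitely presented \cite{Br}. If $Z$ is a point or a tail, its pointwise stabilizer $\HH_Z$ is a Houghton group on $r$ or $r-1$ rays. So $\HH_Z$ is finitely generated, and it is transitive on $T\setminus Z$.

Half of our rays will be \emph{active}, and each active ray $\rho$ has its own \emph{spare} ray. Let $t_\rho\in\HH$ translate the line formed by these two rays one step outwards along $\rho$, and fix all other points.

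\begin{lemma}\label{lem:tail}
Let $\HH$ act on a group by automorphisms. Let $D$ and $D_y$, $y\in T$, be subgroups such that $h\cdot D_y=D_{hy}$, the group $\HH_\rho$ fixes $D$ pointwise, and $D\le\gen{D_{(\rho,0)},\,t_\rho\cdot D}$. Then for every $h\in\HH$ and all large $n$ we have $\rho_{\ge n}\subseteq h\rho$ and
\[
h\cdot D\le\big\langle\, t_\rho^n\cdot D,\ D_y\ :\ y\in h\rho\setminus\rho_{\ge n}\big\rangle .
\]
\end{lemma}
\begin{proof}
Iterating gives $D\le\gen{D_{(\rho,0)},\dots,D_{(\rho,k-1)},t_\rho^k\cdot D}$. Now apply $h$. For large $k$ we have $ht_\rho^k\in t_\rho^n\HH_\rho$ with $n=k+\chi_\rho(h)$.
\end{proof}

Put $X=T\times T$ and $P=\HH\times\HH$. We will map our group to the unrestricted wreath product $\Gamma^X\rtimes P$. We write $\Gamma^{(X)}$ for the subgroup of finitely supported functions.

\begin{definition}[\bf Cells and transports]
A \emph{cell} is a set $Z\times Z'\subseteq X$ in which each factor is a point or a tail. So a cell is a point, a half-line or a quadrant. To \emph{split} a cell is to cut the first point off one of its tails. Two cells are \emph{congruent} if, in each coordinate, their factors are both points or both tails of the same ray. A \emph{transport} between congruent cells is an element of $P$ that maps one onto the other and preserves the order on tails.
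\end{definition}

\subsection{Faces}
For a sequence $e$ in an abelian group, put $e(n,j)=\prod_ke(n+k)^{\binom jk}$. Then $e(n,0)=e(n)$ and
\begin{align}
e(n,j+1)&=e(n,j)\,e(n+1,j),\label{eq:pascal}\\
e(n+a,j)&=\prod_ke(n,j+k)^{(-1)^{a-k}\binom ak}.\label{eq:back}
\end{align}

Fix $\ell$ larger than all the numbers $a_\iota,b_\iota$ in the schemes, and larger than every $n$ such that some $e_q(n)$ occurs in an extra relation. A \emph{face} is a quadrant $Q=\rho\times\sigma\cong\NN^2$ which carries some sequences $e_q$, a \emph{step} $a$, and a finite group $\Phi_Q$. It defines the functions
\[
F_{q,l}(i,j)=e_q(ai+l,j),\qquad 0\le l\le\ell,
\]
on $Q$, extended by $1$ to the rest of $X$.

We take a ray $\sigma_*$ for each system, two rays $\rho_\kappa,\sigma_\kappa$ for each scheme $\kappa$, and a ray $\rho_{\kappa,\iota}$ for each subsequence $\psi_\iota$ of $\kappa$. The faces are as follows.
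\begin{enumerate}
\item[(I)] $\rho_{\kappa,\iota}\times\sigma_*$ carries all sequences of the system of $\kappa$, with step $a_\iota$ and group $\gen\omega$.
\item[(II)] $\rho_{\kappa,\iota}\times\sigma_\kappa$ carries $\psi_\iota$, with step $1$ and group $\gen\omega$.
\item[(III)] $\rho_\kappa\times\sigma_\kappa$ carries $\psi_1,\dots,\psi_d$, with step $1$ and the group $\Phi$ of $\kappa$.
\end{enumerate}
We then replace each of these rays by two copies, and put the data of each face on all four resulting quadrants. Two copies of a face that share a ray are \emph{twins}. The rays obtained so far are the active rays of $T$.

To a face we attach a finite group $E_Q=V_Q\rtimes\Phi_Q$. For types I and II, $V_Q$ is the $\FF$--space with a basis of symbols $F_{q,l}$, and $\omega$ acts as $2$. For type III, $V_Q=V^{\ell+1}$, and $F_{\iota,l}$ denotes $v_\iota$ in the $l$-th copy. Sending each symbol to its function, and each $g\in\Phi_Q$ to the function equal to $g$ on $Q$ and $1$ elsewhere, gives a homomorphism $E_Q\to\Gamma^X$.

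When $Q=\rho\times\sigma$ is fixed, we write $t=(t_\rho,1)$ and $s=(1,t_\sigma)$, and $0$ for the first point of either ray. The \emph{standard cells} of $Q$ are $Q$, $0\times\sigma$, $\rho\times0$ and $0\times0$.

The following elements are said to be \emph{matched}. Their functions agree on the half-lines $0\times\sigma$ when the shared ray is $\sigma$, and on the half-lines $\rho\times0$ when it is $\rho$.
\begin{itemize}
\item Corresponding elements of twins, or of two faces of type I with the same second ray.
\item $F_{q_\iota,b_\iota}$ of type I and $F_{\iota,0}$ of type II, with the same first ray.
\item $F_{\iota,0}$ of type II and $F_{\iota,0}$ of type III, with the same second ray.
\item The elements $\omega$ of any two faces that share a ray.
\end{itemize}

\subsection{The presentation}
For each face $Q$, each standard cell $U$ of $Q$ and each $f\in E_Q$, take a symbol $f|_U$. We call $U$ its \emph{domain}, and we abbreviate $f|_Q$ to $f$. Let $B_Q$ be the set of these symbols. The group $G$ is generated by $P$ and the sets $B_Q$, subject to the relations of $P$ and the following finite list.
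\begin{enumerate}
\item[(R1)] $f\mapsto f|_U$ is a homomorphism, and $\HH_Z\times\HH_{Z'}$ centralizes $f|_{Z\times Z'}$.
\item[(R2)] For $g\in\Phi_Q$ and $Z\in\{\sigma,0\}$, we have $g|_{\rho\times Z}=g|_{0\times Z}\,(t\cdot g|_{\rho\times Z})$, and likewise in the other coordinate. For $v\in V_Q$, we have $v|_U=[\omega|_U,v]$.
\item[(R3)] $F_{q,l}=F_{q,l}|_{0\times\sigma}\,(t\cdot F_{q,l+a})$ if $l+a\le\ell$, and $F_{q,l}=F_{q,l}|_{\rho\times0}\,\big(s\cdot(F_{q,l}F_{q,l+1})\big)$ if $l<\ell$.
\item[(R4)] For $Z\in\{\sigma,0\}$, we have $f|_{\rho\times Z}=f|_{0\times Z}\,(t\cdot f')$, where $f'$ is a word in the $\gen s$--conjugates of $B_Q$. Likewise, for $Z\in\{\rho,0\}$, we have $f|_{Z\times\sigma}=f|_{Z\times0}\,(s\cdot f'')$, where $f''$ is a word in the $\gen t$--conjugates of $B_Q$. These words are specified below.
\item[(R5)] For matched elements, the two symbols on the half-lines where they agree are conjugate by a transport. So are the two symbols on the corners $0\times0$.
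\item[(R6)] Let $B_Q(z)$ consist of the symbols of $B_Q$ with domain in $\rho\times0$, conjugated by an element of $1\times\HH$ that sends $(\sigma,0)$ to $z$. Suppose that $Q'=\rho'\times\sigma'$ is a face with $\rho'\ne\rho$. Then $B_Q$ commutes with $B_{Q'}$. Also, $B_Q(z)$ commutes with $B_{Q'}$ for one chosen $z\notin\sigma'$, and with $B_{Q'}(z')$ for one chosen pair $z=z'$ and one chosen pair $z\ne z'$. The same relations hold with the coordinates exchanged.
\item[(R7)] The extra relations of $\Gamma$ hold for the corresponding corner symbols, transported to one fixed point.
\end{enumerate}

We choose the words in (R4) so that the relations hold for the actual functions. For constants, (R2) provides them. For $v\in V_Q$, formula \eqref{eq:back} shows that $(i,j)\mapsto v(i+1,j)$ agrees on $Q$ with a product $v'$ of conjugates $s^{-k}\cdot v$. This product takes its values in $\cA$, so its restriction to $\rho\times Z$ is $[\omega|_{\rho\times Z},v']$, and we take this as $f'$. The word $f''$ comes in the same way from \eqref{eq:pascal}, using that $e_q(ai+\ell+1,j)$ agrees on $Q$ with $t^{-1}\cdot F_{q,\ell+1-a}$. For a general $f\in E_Q$ we multiply the words for its two factors.

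All the relations hold for the restricted functions, so we obtain a homomorphism
\[
\pi\colon G\to\Gamma^X\rtimes P .
\]
The presentation of $G$ is finite and can be computed from the systems, schemes and extra relations. We have $G=\cN\rtimes P$, where $\cN$ is generated by the \emph{pieces} $p\cdot f|_U$ with $p\in P$. The domain of such a piece is $pU$.

\subsection{Supports}
For a point or a tail $Z\subseteq T$, let $\cN_{Z\times T}$ be generated by the pieces whose domain lies in $Z\times T$, and define $\cN_{T\times Z}$ similarly. For a cell $U=Z\times Z'$, put $\cN_U=\cN_{Z\times T}\cap\cN_{T\times Z'}$.

\begin{lemma}\label{lem:support}
The group $\cN_{Z\times Z'}$ is normal in $\cN$ and is centralized by $\HH_Z\times\HH_{Z'}$. The groups attached to disjoint cells commute.
\end{lemma}
\begin{proof}
Let $D_Q$ be generated by the conjugates of $B_Q$ under $1\times\HH$.

\emph{Step 1: if $\rho\ne\rho'$, then $D_Q$ and $D_{Q'}$ commute.} Let $\Delta$ and $\Delta_z$ be generated by the $\gen t$--conjugates of $B_Q$ and of $B_Q(z)$, respectively. Define $\Delta',\Delta'_z$ in the same way for $Q'$, using $t'=(t_{\rho'},1)$. The elements $t$ and $t'$ commute. By (R1), $t$ centralizes $B_{Q'}$ and $B_{Q'}(z)$, and symmetrically for $t'$. So each relation in (R6) extends to the groups generated by the $\gen t$-- and $\gen{t'}$--conjugates. Conjugating by $1\times\HH$, and using (R1) and transitivity, we obtain
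\begin{gather*}
[\Delta_z,\Delta'_{z'}]=1\ \text{ for all }z,z',\qquad[s^n\cdot\Delta,\,s'^n\cdot\Delta']=1,\\
[\Delta_z,\,s'^n\cdot\Delta']=1\ \text{ for }z\notin\sigma'_{\ge n},\qquad[s^n\cdot\Delta,\,\Delta'_z]=1\ \text{ for }z\notin\sigma_{\ge n}.
\end{gather*}
For the second identity, note that either $s=s'$, or $s$ and $s'$ commute and each centralizes the group of the other face.

By (R4), $\Delta\le\gen{\Delta_{(\sigma,0)},s\cdot\Delta}$. So Lemma~\ref{lem:tail} applies in the second coordinate, both to $\Delta$ and to $\Delta'$. Given $h,h'\in\HH$, apply it to $(1,h)\cdot\Delta$ and $(1,h')\cdot\Delta'$ with the same large $n$. The points that occur lie outside $\sigma_{\ge n}\cup\sigma'_{\ge n}$, so the two groups commute. This proves Step 1.

\emph{Step 2.} Let $D^Q_y$ be generated by the pieces from $B_Q$ whose domain lies in $\{y\}\times T$. It is centralized by $\HH_y\times1$, and $D^Q_{(\rho,0)}\le D_Q$. We claim that $D^{Q'}_y$ commutes with $D_Q$ for every face $Q'$ and every $y\notin\rho$.

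By (R5), $D_y^{Q'}$ does not change when $Q'$ is replaced by its twin with the same second ray. So we may assume $\rho'\ne\rho$. Then Step 1 gives the claim for $y=(\rho',0)$. The general case follows because $\HH_\rho\times1$ centralizes $D_Q$ and is transitive on $T\setminus\rho$.

Conjugating, we see that $D_y^{Q'}$ commutes with $t^n\cdot D_Q$ for $y\notin\rho_{\ge n}$, and with $D^Q_{y'}$ for $y'\ne y$. By Step 1, $t^n\cdot D_Q$ commutes with $t'^{n'}\cdot D_{Q'}$ when $\rho\ne\rho'$.

\emph{Step 3.} By (R4), $D_Q\le\gen{D^Q_{(\rho,0)},t\cdot D_Q}$, so Lemma~\ref{lem:tail} applies in the first coordinate. It shows that $\cN_{Z\times T}$ is generated by the groups $D^Q_y$ with $y\in Z$, together with the groups $t^n\cdot D_Q$ with $\rho_{\ge n}\subseteq Z$. All of these are centralized by $\HH_Z\times1$. By Step 2, the groups $\cN_{Z\times T}$ for disjoint sets $Z$ commute.

The same lemma shows that these groups generate $\cN$ when $Z$ runs over any finite partition of $T$ into points and tails. Hence each of them is normal in $\cN$. The argument applies equally with the coordinates exchanged. Since disjoint cells are disjoint in some coordinate, the lemma follows.
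\end{proof}

In particular, all transports from $U$ to $U'$ induce the same isomorphism $\cN_U\to\cN_{U'}$.

\subsection{Restriction to cells}
Let $U$ be a cell in a face $Q$. Then $U=t^is^jU_0$ for a unique standard cell $U_0$ and unique $i,j\ge0$. For $g\in\Phi_Q$ and $v\in V_Q$, put
\[
g_U=t^is^j\cdot g|_{U_0},\qquad v_U=[\omega_U,v].
\]
Both elements lie in $\cN_U$, the second by normality. For standard cells they are the given generators, by (R2).

\begin{lemma}\label{lem:restrict}
These formulas define a homomorphism $E_Q\to\cN_U$, $f\mapsto f_U$, and $\pi(f_U)$ is the restriction of the function $f$ to $U$. Moreover:
\begin{enumerate}
\item If $U$ splits into $U'$ and $U''$, then $f_U=f_{U'}f_{U''}$.
\item We have $(F_{q,l})_{tU}=t\cdot(F_{q,l+a})_U$ if $l+a\le\ell$, and $(F_{q,l})_{sU}=s\cdot(F_{q,l}F_{q,l+1})_U$ if $l<\ell$.
\item For matched elements, the restrictions to corresponding cells in the half-lines where they agree are transports of each other.
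\end{enumerate}
\end{lemma}
\begin{proof}
For constants, (1) is (R2). For $v\in V_Q$, it follows by expanding $[\omega_{U'}\omega_{U''},v]$, because $\cN_{U'}$ and $\cN_{U''}$ are commuting normal subgroups of $\cN$.

By repeated splitting, $U$ belongs to a partition of $Q$ into cells. Every element of $V_Q\cup\Phi_Q$ is the product of its restrictions to these cells. This has two consequences. First, $v_U=[\omega_U,v_U]$, that is,
\begin{equation}\label{eq:square}
\omega_U\cdot v_U=v_U^2 .
\end{equation}
Second, if we restrict each letter of a relator of $E_Q$ to $U$, the result is the inverse of a product of elements supported on the other cells. So it is central in $\cN_U$.

We show that these central elements are trivial. The element $v_U^5$ is both fixed and squared by $\omega_U$, so $v_U^5=1$. The central element $z=[v_U,v'_U]$ therefore satisfies $z^5=1$. By \eqref{eq:square} it also satisfies $z=[v_U^2,v_U'^2]=z^4$, so $z=1$.

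Next, suppose that $x$ and $y$ are both squared by $\omega_U$, and that $x=yz$ with $z$ central. Then $y^2z=x^2=y^2z^2$, so $x=y$. We apply this to the pair $(vv')_U$, $v_Uv'_U$, and to the pair $(g\cdot v)_U$, $g_U\cdot v_U$. In the second case we use that $g_U$ commutes with $\omega_U$. Hence $f\mapsto f_U$ is a homomorphism.

For (2), take the commutator of (R3) with $\omega_{tU}$ or $\omega_{sU}$. The first factor on the right-hand side of (R3) commutes with $\cN_{tU}$ or $\cN_{sU}$, respectively. For (3), note that $v_U=[\omega_U,v|_{U_0}]$ whenever $U$ lies in the standard cell $U_0$, and apply (R5).
\end{proof}

The next lemma is Baumslag's argument \cite{Bau}.

\begin{lemma}\label{lem:baumslag}
Let $x_q(n,j)$, with $n,j\in\NN$, be elements of a group that satisfy \eqref{eq:pascal} for each $q$. Suppose that $x_q(n,j)$ always commutes with $x_{q'}(n,j)$ and with $x_{q'}(n+1,j)$. Then all these elements commute.
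\end{lemma}
\begin{proof}
It suffices to treat the elements $x_q(n)=x_q(n,0)$. Suppose that those whose indices differ by at most $d$ commute, where $d\ge1$. By \eqref{eq:pascal},
\[
x_q(n,d)=x_q(n)\,y,\qquad x_{q'}(n+1,d)=y'\,x_{q'}(n+d+1),
\]
where $y$ and $y'$ are products of terms with indices in $[n+1,n+d]$. The left-hand sides commute. Also, $y$ and $y'$ commute with each other and with both remaining factors. So $x_q(n)$ commutes with $x_{q'}(n+d+1)$.
\end{proof}

For any cell $U$, let $G_U\le\cN_U$ be generated by the transports of all elements $f_{U'}$, where $U'$ is a cell congruent to $U$ in some face $Q$ and $f\in E_Q$. Let $\cA_U$ be the subgroup obtained by using only $f\in V_Q$.

\begin{lemma}\label{lem:cells}
If $U$ is a point, then $\pi$ maps $G_U$ isomorphically onto the copy of $\Gamma$ at that point. Otherwise, $\cA_U$ is an abelian normal subgroup of $G_U$, of index at most $\max_Q|\Phi_Q|$.
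\end{lemma}
\begin{proof}
Fix a face $Q$ with a standard cell $U_0$ congruent to $U$. Let $x_q(ai+l,j)$ be the transport to $U$ of $(F_{q,l})_{t^is^jU_0}$. By Lemma~\ref{lem:restrict}(2), this is well defined and satisfies \eqref{eq:pascal}. The terms $x_q(n,j)$, $x_{q'}(n,j)$ and $x_{q'}(n+1,j)$ lie in one homomorphic image of $V_Q$. So, by Lemma~\ref{lem:baumslag}, the array $(x_q(n,j))$ generates an abelian group.

The transport of $g_{t^is^jU_0}$ does not depend on $i$ and $j$. Hence this abelian group is normalized by one copy of $\Phi_Q$, in which $\omega$ acts by squaring. By \eqref{eq:pascal}, the array is determined by its terms with $j=0$, and also by its terms with $n=0$.

If $U$ is a quadrant, at most one face contributes, and we are done. If $U$ is a half-line, the faces along its ray contribute. By Lemma~\ref{lem:restrict}(3), one of them contributes a group containing the contributions of all the others. It is a face of type I along $\sigma_*$ and $\rho_{\kappa,\iota}$, and a face of type III along $\sigma_\kappa$ and $\rho_\kappa$.

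Now let $U$ be a point, so that all faces contribute. We apply Lemma~\ref{lem:restrict}(3) to each kind of matching. Twins give the same arrays, and so do all faces of type I of one system. Write $x_q(n)$ for the terms of the latter with $j=0$. A face of type II gives the array whose terms with $j=0$ are $x_{q_\iota}(a_\iota n+b_\iota)$. A face of type III gives the same arrays as the corresponding faces of type II.

So $G_U$ is generated by the $x_q(n)$ and by copies of the groups $\Phi$. These satisfy the relations of the systems by the first two paragraphs. They satisfy the $n$-th relation of each scheme, because restriction to the point $(n,0)$ of its face of type III is a homomorphism. They satisfy the extra relations by (R7). Thus there is a surjection $\Gamma\to G_U$ whose composition with $\pi$ is the identity.
\end{proof}

\begin{theorem}\label{thm:embed}
The finitely presented group $G$ has a normal subgroup $\Pi$ which $\pi$ maps isomorphically onto $\Gamma^{(X)}$. The quotient $G/\Pi$ is elementary amenable. It has a finite series of normal subgroups in which each factor is generated by elements whose conjugacy classes, in the corresponding quotient of $G$, have quadratic growth.
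\end{theorem}
\begin{proof}
Partition $T$ into the tails $\rho_{\ge n}$ and the remaining points, and let $\mathcal P_n$ be the product partition of $X$ into cells. By Lemma~\ref{lem:restrict}(1), for large $n$ any given piece is a product of elements of the commuting groups $G_U$, $U\in\mathcal P_n$. The same is then true of any $w\in\cN$. In particular, for large $n$, the element $w$ acts on each of these groups $G_U$ by an inner automorphism.

Let $\Pi$ be generated by the $G_U$ with $U$ a point. Let $\Lambda'$ be generated by $\Pi$ and the $\cA_U$ with $U$ a half-line, and let $\Lambda$ be generated by $\Pi$ and the $G_U$ with $U$ a half-line. Let $\cN'$ be generated by $\Lambda$ and the $\cA_U$ with $U$ a quadrant.

Modulo $\Pi$, an element of $G_U$ or $\cA_U$ for a half-line $U$ lies in the corresponding group of every smaller half-line, by splitting. The same holds for quadrants modulo $\Lambda$. It follows that
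\[
\Pi\le\Lambda'\le\Lambda\le\cN'\le\cN
\]
are normal subgroups of $G$. By Lemmas~\ref{lem:support} and~\ref{lem:cells}, $\pi$ maps $\Pi$ isomorphically onto $\Gamma^{(X)}$. Moreover, $\Lambda'/\Pi$ and $\cN'/\Lambda$ are abelian, while $\Lambda/\Lambda'$ and $\cN/\cN'$ are locally finite.

Let $x$ be one of the generators just listed for one of these four factors, viewed in the corresponding quotient of $G$. By the first paragraph and Lemma~\ref{lem:cells}, $x$ has at most $\max|\Phi_Q|$ conjugates under $\cN$, and so does each of its $P$--conjugates.

Suppose that $x$ comes from a half-line $\{y\}\times\sigma_{\ge n}$. It can be represented arbitrarily far out on this half-line. So Lemma~\ref{lem:support} shows that $(h,h')\cdot x$ depends only on $hy$ and $\chi_\sigma(h')$. Half-lines in the other direction are symmetric. If $x$ comes from a quadrant in $\rho\times\sigma$, then $(h,h')\cdot x$ depends only on $\chi_\rho(h)$ and $\chi_\sigma(h')$. In each case there are $O(R^2)$ possibilities when $(h,h')$ has length at most $R$.

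Finally, $G/\cN=P$. The class of a transposition in either factor is the set of pairs of points of $T$, which has quadratic growth. The quotient of $P$ by the finitary permutations is abelian.
\end{proof}

\section{Liouville Property and Entropy}\label{sec:walk}
Let $\cS$ be a primitive recursive partition and $\Gamma=\Gamma(\cS)$. Let $G=G(\cS)$ be the group given by Proposition~\ref{prop:present} and Theorem~\ref{thm:embed}. It is finitely presented and elementary amenable, and we identify $\Pi$ with $\Gamma^{(X)}$.

For every $\Gamma$--set $Y$, the group $G$ acts on $X\times Y$ through $\pi$, by $(f,p)(x,y)=(px,f(px)y)$. Let $\Gamma_0$ be the kernel of the projection $\Gamma\to D_\infty$.

\subsection{The Liouville property}
The graph $X\times D_\infty$ has cubic growth. However, it resembles a helicoid, and like the helicoid it is recurrent.

\begin{lemma}\label{lem:helicoid}
The $G$--set $X\times D_\infty$ is recurrent.
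\end{lemma}
\begin{proof}
Make $T$ a graph by joining consecutive points of each ray, and joining the first points of all rays to each other. Give $X$ the product graph metric. For $x=((\rho,i),(\sigma,j))$, put $|x|=i+j$. Each generator of $P$ moves points by a bounded distance.

Let $X_\alpha$ and $X_\beta$ be the unions of the faces whose groups contain $\alpha$ and $\beta$, respectively. These faces are of type III and belong to different schemes, so they have no ray in common. Hence the distances from $x$ to the two sets satisfy $d_\alpha(x)+d_\beta(x)\ge|x|+2$. Define
\[
\theta=\frac{d_\alpha}{2(d_\alpha+d_\beta)},\qquad\Psi(x,d)=\log(2+|x|)+|d^{-1}\theta(x)|\quad(d\in D_\infty).
\]
On $X_\alpha$ the function $\theta$ equals the fixed point $0$ of $\alpha$. On $X_\beta$ it equals the fixed point $1/2$ of $\beta$. The image in $D_\infty$ of a generator in $B_Q$ takes the value $\alpha$ only on $X_\alpha$, takes the value $\beta$ only on $X_\beta$, and is otherwise trivial. So these generators preserve $\Psi$. The generators of $P$ change $\Psi$ by at most $C/(1+|x|)$.

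For each $x$, there are $O(R)$ elements $d$ with $\Psi(x,d)\le R$, and there are none if $|x|>e^R$. Therefore
\[
\sum_{\Psi(x,d)\le R}(1+|x|)^{-2}\le CR^2\qquad(R\ge1).
\]
The functions $\big(1-\log(1+\Psi)/\log R\big)_+$ are finitely supported and tend to $1$ pointwise. Summing over dyadic ranges of $\Psi$, their energies are at most
\[
\frac C{(\log R)^2}\sum_{\Psi\le R+C}(1+|x|)^{-2}(1+\Psi)^{-2}=O\Big(\frac1{\log R}\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:liouville}
If every class of $\cS$ is finite, then every admissible measure on $G(\cS)$ is Liouville.
\end{proposition}
\begin{proof}
Let $M^0$ consist of the elements of $M$ with finitely many non-zero coordinates in $\prod_S\FF[Y_S]$. Consider the series of normal subgroups
\[
1\le M^0\le M\le MA\le\Gamma_0\le\Gamma .
\]
We claim that every element of each factor has finitely many $\Gamma_0$--conjugates in the corresponding quotient of $\Gamma$.

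For $M^0$, this holds because the orbits of $A\gen{\omega_1}$ on $Y_S$ have size at most $4\cdot5^{|S|}$. For $M/M^0$, let $h\in K$ and $j\in\ZZ$. The vector $(\lambda_j-1)hu$ has a non-zero $S$--coordinate only if $h^{-1}\lambda_jh\notin A^S$, and this happens for exactly one class $S$. So $A$ acts trivially on $M/M^0$, and $\Gamma_0$ acts through a finite group. The other three factors are immediate.

Let $\Gamma_1\le\Gamma_2$ be consecutive terms of the series, and place an element $\gamma\in\Gamma_2/\Gamma_1$ at a point of $X$. Its conjugacy class in $G/\Gamma_1^{(X)}$ is an equivariant quotient of $X\times\Gamma/C_\gamma$, where $C_\gamma$ is the centralizer of $\gamma$ in $\Gamma_0$. By the claim, this set maps to $X\times D_\infty$ with fibres of constant finite size. So it is recurrent, by Lemma~\ref{lem:helicoid}.

We continue the series of the subgroups $\Gamma_1^{(X)}$ by the series of Theorem~\ref{thm:embed}, and apply Lemma~\ref{lem:classes}.
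\end{proof}

\subsection{Lower bound for the entropy}
We bound the entropy from below by the size of an inverted orbit, as in \cite{AV,BE}.

\begin{proposition}\label{prop:entropy}
For every admissible $\mu$ on $G(\cS)$ there is $c>0$ with the following property. Let $1\le N<N'\le\infty$ and $\varepsilon\in\{0,2\}$. Suppose that some class $S\in\cS$ contains every $j\in[N,N')$ with $j\equiv\varepsilon\pmod4$. Then
\[
H_\mu(n)\ge\frac{cn}N\qquad\text{for }1\le n\le cN'.
\]
\end{proposition}
\begin{proof}
Fix a point $o\in X$, and identify $\Gamma$ with its copy at $o$. Let $\tau=\beta\alpha$, which acts on $\ZZ$ as $j\mapsto j+1$. The element $\tau^{-2}$ and all powers of $u$ and of $\lambda_0$ are squares. So for a large even $k$, they all lie in the support of $\nu=\mu^{*k}$. Since $H_\mu$ is positive and non-decreasing for $n\ge1$, it suffices to prove the bound for $\nu$. From now on $w_n$ is the $\nu$--walk.

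Let $\Omega=X\times Y_S$, with base point $\mathbf o=(o,A^S)$. Put
\[
q_n=\mathbb P(w_j\mathbf o\ne\mathbf o\text{ for }1\le j\le n).
\]
Write $\nu=\delta\nu_0+(1-\delta)\nu_1$, where $0<\delta<1$ and $\nu_0$ is uniform on $\gen u$. Let $I\subseteq[1,n]$ be the set of times at which the step is drawn from $\nu_0$. Condition on $I$ and on all the other steps.

The subgroup $M^{(X)}$ is abelian and normal, and it acts trivially on $\Omega$. So the conjugates $w_i\cdot u$ and the points $w_i\mathbf o$ are determined by the conditioning. Moreover, $w_n$ is uniform on a coset of the span of $\{w_i\cdot u:i\in I\}$. Under the projection $M^{(X)}\to\FF[\Omega]$, the element $w_i\cdot u$ becomes a non-zero multiple of the basis vector $w_i\mathbf o$. Counting those $i\in I$ for which $w_i\mathbf o$ is not visited again by time $n$, we get
\begin{equation}\label{eq:range}
H_\nu(n)\ge\log5\cdot\mathbb E\,\#\{w_i\mathbf o:i\in I\}\ge\delta\,n\,q_n\log5 .
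\end{equation}

The chain $w_j^{-1}\mathbf o$ is reversible. So $q_n$ is at least the effective conductance between $\mathbf o$ and the complement of the ball of radius $n$ in its Schreier graph. We bound this conductance with a random path starting at $\mathbf o$.

At stage $i=0,1,\dots$, call $i$ \emph{active} if $2i\in[N,N')$ and $2i\equiv\varepsilon\pmod4$. If $i$ is active, apply a uniformly random power of $\lambda_0$. Then, in either case, apply $\tau^{-2}$. Since $\lambda_0\tau^{-2i}=\tau^{-2i}\lambda_{2i}$, different choices lead to different points of $Y_S$. So the position at the start of stage $i$ is uniform on $5^{\iota(i)}$ points, where $\iota(i)$ is the number of earlier active stages.

The image of this position in $D_\infty$ has length $4i$, and one step of the walk changes this length by a bounded amount. So the path leaves the ball of radius $n$ within $Cn$ stages. If $n\le cN'$, this happens while $2i<N'$. The unit flow defined by the stopped path then has energy at most
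\[
C\sum_{2i<N'}5^{-\iota(i)}\le C'N .
\]
Thomson's principle \cite[Chapter 2]{LP} gives $q_n\ge c/N$. None of the constants depends on $S$, $N$ or $N'$. Now apply \eqref{eq:range}.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{theorem}[= Theorem~\ref{intro:A}]\label{thm:A}
For every rate $\varphi$ there is a finitely presented elementary amenable group on which every admissible $\mu$ is Liouville and has $\min\{L_\mu(n),H_\mu(n)\}\ge n/\varphi(n)$ for all large $n$. Conversely, a Liouville simple random walk on a finitely presented group has $\max\{L_\mu(n),H_\mu(n)\}\le n/\varphi(n)$ for some rate $\varphi$ and all large $n$.
\end{theorem}
\begin{proof}
Let $\varphi_1=\lceil\sqrt\varphi\,\rceil$, $N_1=1$ and $r_0=0$. Given $N_k$, compute the least $r_k>r_{k-1}$ with $\varphi_1(r_k)\ge N_k$. Let $N_{k+1}$ be the sum of $N_k$, of $r_k^2$, and of the total number of computation steps used so far. Put
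\[
S_k=\{j:N_k\le j<N_{k+2},\ j\equiv2k\!\!\pmod4\}.
\]
These sets are finite and pairwise disjoint. Let $\cS$ consist of the non-empty ones, together with all the remaining integers as singletons. To list the numbers $N_k\le j$, it suffices to run the computation for $j$ steps. So $\cS$ is primitive recursive.

By Proposition~\ref{prop:liouville}, every admissible $\mu$ on $G(\cS)$ is Liouville. Let $r_k\le n<r_{k+1}$ with $k$ large. Then $n<\sqrt{N_{k+2}}\le cN_{k+2}$, so Proposition~\ref{prop:entropy} applied to $S_k$ gives
\[
H_\mu(n)\ge\frac{cn}{N_k}\ge\frac{cn}{\varphi_1(n)} .
\]
Since $\varphi/\varphi_1\to\infty$, this and \eqref{eq:HL} prove the first statement.

For the converse we argue as Cavaleri \cite{Cav} does for F{\o}lner functions. Enumerating the consequences of the relations gives upper bounds for $L_\mu(n)$, uniformly in $n$, which decrease to the true value. Since $L_\mu(n)=o(n)$, for each $k$ we can find by search an integer $m_k$ with $L_\mu(m_k)<m_k/k^2$. By subadditivity,
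\[
L_\mu(n)\le n/k^2+m_k\le2n/k^2\qquad\text{for }n\ge k^2m_k .
\]
Let $\varphi(n)$ be the largest $k\ge1$ with $k^2m_k\le n$, and let $\varphi(n)=1$ if there is none. Then $\varphi$ is a rate, $\varphi(n)\le\sqrt n$ for $n\ge1$, and $L_\mu(n)\le2n/\varphi(n)^2$ for large $n$. Together with \eqref{eq:HL}, this gives both bounds.
\end{proof}

\begin{theorem}[= Theorem~\ref{intro:B}]\label{thm:B}
From a program enumerating $W\subseteq\NN$, one can compute a finite presentation of an elementary amenable group on which all admissible measures are Liouville if $W$ is infinite, and none is Liouville if $W$ is finite.
\end{theorem}
\begin{proof}
Cut $\NN$ into intervals by starting a new interval at $j$ whenever the program prints a new element at step $j$. Make the negative integers singletons. This partition $\cS$ is primitive recursive, uniformly in the program. By Proposition~\ref{prop:present} and the list (R1)--(R7), we can compute a presentation of $G(\cS)$.

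If $W$ is infinite, all classes are finite, and Proposition~\ref{prop:liouville} applies. If $W$ is finite, some class contains a half-line $[N,\infty)$. Then Proposition~\ref{prop:entropy} with $N'=\infty$ gives $H_\mu(n)\ge cn/N$ for all $n$, so $\mu$ is not Liouville.
\end{proof}

\end{document}
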